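\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\tr}{\operatorname{Tr}}

\title{Real Gaussians and Parallel Transport\\ in Geometric Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum Hilbert spaces of a symplectic vector space form a bundle over the
space of compatible complex structures. Kirwin and Wu proved that its parallel
transport along a geodesic is an explicit positive multiple of an orthogonal
projection. We give an elementary proof that uses no formula for the
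connection. One partial Fourier transform turns every fiber into a fixed
Hilbert space tensored with a Gaussian. Along a geodesic the Gaussian can be
taken real, and a real unit vector is orthogonal to its derivative. The
integral kernel of the transport and its Segal--Bargmann and Fourier limits
follow from the same description.
\end{abstract}

\section{Introduction}

A quantum state can be described by a function of position, by a function of
momentum, or by a holomorphic function on phase space. In geometric
quantization these descriptions come from different polarizations, and one
compares them by parallel transport. In this paper we compute that transport
for a linear phase space by separating variables.

Let $(V,\om)$ be a symplectic vector space. Each compatible linear complex
structure $J$ selects a subspace $\HH_J$ of the pre-quantum Hilbert space
$\HH^0$. These subspaces form a bundle $\HH$ over the space $\JJ$ of all such
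$J$. Differentiating in $\HH^0$ and projecting back to the fiber defines a
connection, which Axelrod, Della Pietra and Witten expressed as a second order
differential operator \cite{ADPW}. One can also pass from $\HH_J$ to
$\HH_{J'}$ by a single orthogonal projection. It becomes unitary when
multiplied by $(\det\frac{J+J'}2)^{1/4}$, and is then called the Bogoliubov
transformation \cite{Da,W1}. The main theorem of Kirwin and Wu
\cite[Theorem~3.4]{KW} says that this operator is exactly the parallel
transport along the geodesic from $J$ to $J'$.

Their proof starts from the operator of \cite{ADPW}. It differentiates the
pairing of a parallel section with a fixed state, and reduces the result to a
scalar equation by commuting covariant derivatives and integrating by parts.
Our proof needs none of these steps. Plancherel's theorem identifies $\HH^0$
with $L^2(\RE^n)\otimes L^2(\RE^n)$, and $\HH_J$ with
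$L^2(\RE^n)\otimes g_J$ for a unit Gaussian $g_J$. In coordinates adapted to
the geodesic, $g_J$ stays real. Parallel transport is therefore
$f\otimes g_J\mapsto f\otimes g_{J'}$, and the projection is the same map
times $\bra g_{J'},g_J\ket$. The argument treats all $L^2$ states at once and
also shows that the parallel transport exists.

Section~2 fixes the notation and establishes the factorization, and
Section~3.1 completes the proof of the theorem. The remaining subsections are
not needed for it. They derive the half-form correction, the integral kernel
and the boundary limits of \cite{KW} from the same factorization.

We close the introduction with the related work. Wu \cite{Wu1} restated the
theorem without coordinates and proved a fermionic analogue. Ioos \cite{Io}
recovered it from a local model for transport along arbitrary paths, developed
in his study of Bergman kernels. The ingredients of our proof are classical;
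what we contribute is their use to obtain the theorem directly from the
definition of the connection. The factorization is the separation into guiding
center and cyclotron variables for Landau levels, and is a form of the
Fourier--Wigner transform \cite[Chapter~1]{Fo}. Faure \cite[\S3]{Fa} used it
for pre-quantum dynamics, and the Berry connection of Landau levels under a
change of metric was computed in \cite{ASZ,Le}. Wu \cite{Wu2} observed that
the curvature of $\HH$ is opposite to that of the line bundle of oscillator
vacua, and explained this by the reality of a vacuum wave function. It is a
familiar fact that real wave functions acquire no Berry phase; see \cite{RAMS}
for curves of Gaussian states without geometric phase. The normal form of the
geodesics is due to Siegel \cite{Si}, and we include a proof.

\section{Factorization of the Hilbert Space Bundle}

\subsection{Polarized sections and the connection}

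We use the conventions of \cite{KW}. Choose linear coordinates
$x,y\in\RE^n$ on $V$ with $\om=\sum_j dx^j\wedge dy^j$. A dot denotes the
bilinear product $a\cdot b=\sum_j a_jb_j$, and inner products are antilinear
in the first argument. The pre-quantum line bundle is trivialized by the
potential $\frac12(x\cdot dy-y\cdot dx)$, which is the same in all linear
symplectic coordinates. Thus $\HH^0=L^2(V,\varepsilon_\om)$ with
$\varepsilon_\om=(2\pi)^{-n}dx\,dy$, and the covariant derivatives are
\[
\nabla_x=\partial_x+\tfrac i2y,\qquad \nabla_y=\partial_y-\tfrac i2x .
\]

The space $\JJ$ consists of those $J\in Sp(V,\om)$ with $J^2=-1$ and
$\om(\cdot,J\cdot)>0$. The $i$-eigenspace of $J$ has the form $\{x=\Om y\}$,
where $\Om=\Om_1+i\Om_2$ is symmetric and $\Om_2>0$. This identifies $\JJ$
with the Siegel upper half-space, and we use $J$ and $\Om$ interchangeably as
subscripts. The group $Sp(V,\om)$ acts on $\JJ$ by conjugation and preserves
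the Siegel metric. Any two points are joined by exactly one geodesic
\cite{Si}.

The quantum Hilbert space of $J$ is
\[
\HH_\Om=\{\psi\in\HH^0\mid(\nabla_y+\bar\Om\nabla_x)\psi=0\}.
\]
The equation says that $e^{|z|^2/2}\psi$ is holomorphic in
$z=(2\Om_2)^{-1/2}(x-\bar\Om y)$, so by Weyl's lemma it may be read in the
sense of distributions. Let $\Pi_J$ be the orthogonal projection of $\HH^0$
onto $\HH_J$, and let $P_{J'J}$ be the restriction of $\Pi_{J'}$ to $\HH_J$.
By definition, the covariant derivative of a section $\psi_t\in\HH_{J_t}$
along a path in $\JJ$ is $\Pi_{J_t}\dot\psi_t$.

\subsection{Separation of variables}

For a function $F(\xi,p)$ on $\RE^n\times\RE^n$, put
\begin{equation}\label{T}
(TF)(x,y)=e^{\frac i2x\cdot y}\int_{\RE^n}e^{-ix\cdot\xi}\,F(\xi,y-\xi)\,d\xi .
\end{equation}
This is a shear, followed by a partial Fourier transform and multiplication by
a phase. Hence $T$ is unitary from $L^2(\RE^n)\otimes L^2(\RE^n)$ onto
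$\HH^0$, and it is an isomorphism on Schwartz functions and on tempered
distributions. It does not depend on $J$. Define a unit vector
$g_\Om\in L^2(\RE^n)$ and an isometry $E_\Om\colon L^2(\RE^n)\to\HH^0$, both
smooth in $\Om$, by
\[
g_\Om(p)=\pi^{-n/4}(\det\Om_2)^{1/4}\,e^{-\frac i2p\cdot\bar\Om p},
\qquad E_\Om f=T(f\otimes g_\Om).
\]

\begin{prop}\label{factor}
The range of $E_\Om$ is $\HH_\Om$. Moreover,
\begin{align}
\Pi_{\Om'}E_\Om f&=\bra g_{\Om'},g_\Om\ket\,E_{\Om'}f,\label{proj}\\
\Pi_{\Om_t}\tfrac d{dt}(E_{\Om_t}f_t)
&=E_{\Om_t}\big(\dot f_t+\bra g_{\Om_t},\dot g_{\Om_t}\ket f_t\big).\label{conn}
\end{align}
\end{prop}

\begin{proof}
Differentiating \eqref{T} gives $\nabla_xTF=T(ipF)$ and
$\nabla_yTF=T(\partial_pF)$, for Schwartz functions and hence for tempered
distributions. So $TF\in\HH^0$ lies in $\HH_\Om$ exactly when
$(\partial_p+i\bar\Om p)F=0$, that is, when $F/g_\Om$ is independent of $p$.
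This means $F=f\otimes g_\Om$ with $f\in L^2(\RE^n)$. As $T$ is unitary, it
follows that $\Pi_\Om T(f\otimes h)=\bra g_\Om,h\ket E_\Om f$ for all
$f,h\in L^2(\RE^n)$, which gives both formulas.
\end{proof}

\section{Geodesic Transport and Its Limits}

\subsection{Parallel transport as a projection}

We first choose coordinates adapted to a given geodesic.

\begin{lemma}[Siegel]\label{geo}
Every geodesic $J_t$ in $\JJ$ has, in suitable linear symplectic coordinates,
the form
\begin{equation}\label{normal}
J_t=\begin{pmatrix}0&-e^{2\Lambda t}\\ e^{-2\Lambda t}&0\end{pmatrix},
\qquad \Om_t=ie^{2\Lambda t},\qquad
\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $S=J_0^{-1}\dot J_0$. Since $J_t^2=-1$ and $\om(\cdot,J_t\cdot)$ is
symmetric, $S$ anticommutes with $J_0$ and is self-adjoint for
$\om(\cdot,J_0\cdot)$. So there is an orthonormal basis $e_j,J_0e_j$ with
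$Se_j=-2\lambda_je_j$ and $\lambda_j\ge0$. This basis is symplectic, and in it
$C_t=J_0e^{tS}$ is the curve \eqref{normal}. Conjugation by $C_s$ is an
isometry of $\JJ$ that sends $C_{s+t}$ to $C_{s-t}$. It acts as $-1$ on the
tangent vectors at $C_s$, because they anticommute with $C_s$. The
acceleration of the curve at $s$ thus equals its own negative. Hence $C_t$ is
a geodesic, and it has the same initial point and velocity as $J_t$.
\end{proof}

\begin{thm}[Kirwin--Wu]\label{main}
For all $J,J'\in\JJ$, the parallel transport $U_{J'J}\colon\HH_J\to\HH_{J'}$
along the geodesic from $J$ to $J'$ is unitary and is given by
\[
U_{J'J}=\Big(\det\frac{J+J'}2\Big)^{1/4}P_{J'J}.
\]
\end{thm}

\begin{proof}
Write the geodesic as in \eqref{normal}, with $J=J_0$ and $J'=J_1$, and
abbreviate $g_{\Om_t},E_{\Om_t}$ to $g_t,E_t$. The unit vector
\[
g_t(p)=\prod_j\pi^{-1/4}e^{\lambda_jt/2}
\exp\big(-\tfrac12e^{2\lambda_jt}p_j^2\big)
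\]
is real, so $\bra g_t,\dot g_t\ket=\frac12\frac d{dt}\|g_t\|^2=0$. By
\eqref{conn}, the parallel sections are exactly the $E_tf$ with $f$ constant.
Thus $U_{J'J}=E_1E_0^{-1}$, and \eqref{proj} reads
$P_{J'J}=\bra g_1,g_0\ket\,U_{J'J}$. Finally,
\[
\bra g_1,g_0\ket=\prod_j(\cosh\lambda_j)^{-1/2},\qquad
\det\frac{J+J'}2=\prod_j\frac{1+e^{2\lambda_j}}2\cdot\frac{1+e^{-2\lambda_j}}2
=\prod_j\cosh^2\lambda_j .\qedhere
\]
\end{proof}

The second expression for the scalar in \cite{KW} is the same number, since
$\frac{J+J'}2=i\big(\frac{1-iJ'}2-\frac{1+iJ}2\big)$.

\subsection{Half-forms and the integral kernel}

We return to arbitrary symplectic coordinates. For a complex symmetric matrix
with positive definite real part, $\det^{1/2}$ denotes the continuous branch
that is positive on real matrices. With
$\Xi_{\Om'\Om}=(\Om'-\bar\Om)/2i$, a Gaussian integral gives
\[
\kappa:=\bra g_{\Om'},g_\Om\ket
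=\frac{(\det\Om_2\det\Om_2')^{1/4}}{(\det\Xi_{\Om'\Om})^{1/2}} .
\]
By Theorem~\ref{main} and \eqref{proj}, the unitary operator $U_{\Om'\Om}$ is
a positive multiple of $\kappa E_{\Om'}E_\Om^{-1}$. Hence
\begin{equation}\label{U}
U_{\Om'\Om}=\frac\kappa{|\kappa|}\,E_{\Om'}E_\Om^{-1}.
\end{equation}

Let $\KK\to\JJ$ be the line bundle of constant $(n,0)$-forms on $V$. Its
connection is induced by differentiating $(1,0)$-forms in $\Om$ and discarding
the $(0,1)$-part. The metaplectically corrected bundle is
$\hat\HH=\HH\otimes\sqrt\KK$. We put $w=x-\bar\Om y$ and use the unit frame
$\sqrt{d^nz}=(\det2\Om_2)^{-1/4}\sqrt{d^nw}$ of $\sqrt\KK$.

\begin{prop}\label{flat}
The connection on $\hat\HH$ is flat. Its parallel transport along any path
from $\Om$ to $\Om'$ is
\[
\hat U_{\Om'\Om}\big(E_\Om f\otimes\sqrt{d^nz_\Om}\big)
=E_{\Om'}f\otimes\sqrt{d^nz_{\Om'}}
=\kappa^{-1}P_{\Om'\Om}E_\Om f\otimes\sqrt{d^nz_{\Om'}} .
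\]
\end{prop}

\begin{proof}
Let $\delta$ be the differential on $\JJ$. The probability density $|g_\Om|^2$
has covariance $\frac12\Om_2^{-1}$, so
\[
\bra g_\Om,\delta g_\Om\ket
=\tfrac14\tr(\Om_2^{-1}\delta\Om_2)-\tfrac i4\tr(\Om_2^{-1}\delta\bar\Om).
\]
On the other hand, $\delta(dw)=-\delta\bar\Om\,dy$ and
$dy=(2i\Om_2)^{-1}(dw-d\bar w)$. The connection form of $\sqrt\KK$ is
therefore $\frac i4\tr(\Om_2^{-1}\delta\bar\Om)$ in the frame $\sqrt{d^nw}$,
and $-\bra g_\Om,\delta g_\Om\ket$ in the frame $\sqrt{d^nz}$. By
\eqref{conn}, the section $E_\Om f\otimes\sqrt{d^nz_\Om}$ is parallel on all
of $\JJ$ for each fixed $f$. The last equality is \eqref{proj}.
\end{proof}

This is \cite[\S10.2]{W2} and \cite[Corollary~3.7]{KW}, where $\kappa^{-1}$
appears as the pairing of the two half-forms. Comparing with \eqref{U}, we see
that geodesic transport in $\sqrt\KK$ sends $\sqrt{d^nz_\Om}$ to
$\frac{|\kappa|}\kappa\sqrt{d^nz_{\Om'}}$. The next result contains the
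remaining formulas of \cite[Theorems~3.3 and~3.8]{KW}.

\begin{prop}\label{kernel}
For $v,v'\in V$, put $z=z_\Om(v)$, $z'=z_{\Om'}(v')$,
$\zeta=\Om_2'^{\,1/2}z'-\Om_2^{1/2}\bar z$ and
\[
K(v',v)=|\kappa|\exp\tfrac12\big(z'\cdot z'+\bar z\cdot\bar z
-\zeta\cdot\Xi_{\Om\Om'}^{-1}\zeta-|z'|^2-|z|^2\big).
\]
1. For every $\psi\in\HH_\Om$,
$(U_{\Om'\Om}\psi)(v')=\int_VK(v',v)\,\psi(v)\,\varepsilon_\om(v)$.\\
2. The coherent state $c_z=\exp(\bar z\cdot z_\Om-\frac12|z_\Om|^2)$ is
transported to $e^{|z|^2/2}K(\cdot,v)$.
\end{prop}

\begin{proof}
Expanding \eqref{T} and using $iy\cdot w=z\cdot z-|z|^2$, we get
$(E_\Om f)(v)=\bra b^\Om_v,f\ket$, where
\[
\overline{b^\Om_v(\xi)}=\pi^{-n/4}(\det\Om_2)^{1/4}
\exp\big(\tfrac12z\cdot z-\tfrac12|z|^2-i\xi\cdot w
-\tfrac i2\xi\cdot\bar\Om\xi\big).
\]
Since $w'-\bar w=\sqrt2\,\zeta$, the Gaussian integral of
$\exp(-i\sqrt2\,\xi\cdot\zeta-\xi\cdot\Xi_{\Om\Om'}\xi)$ gives
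$K(v',v)=\frac\kappa{|\kappa|}\bra b^{\Om'}_{v'},b^\Om_v\ket$. For
$\psi=E_\Om f$,
\[
(E_{\Om'}f)(v')=\bra E_\Om b^{\Om'}_{v'},\psi\ket
=\int_V\bra b^{\Om'}_{v'},b^\Om_v\ket\,\psi(v)\,\varepsilon_\om(v),
\]
and part~1 follows from \eqref{U}. Taking $\Om'=\Om$ in the formula for $K$
shows that $E_\Om b^\Om_v=e^{-|z|^2/2}c_z$. Applying \eqref{U} to this vector
gives part~2.
\end{proof}

\subsection{Limits at real polarizations}

Let $L,L'$ be transverse real Lagrangian subspaces, and choose symplectic
coordinates with $L=\{x=0\}$ and $L'=\{y=0\}$. The corrected Hilbert space
$\hat\HH_L$ consists of the states
$\hat\phi=\phi(x)e^{\frac i2x\cdot y}\otimes\sqrt{d^nx}$, with squared norm
$(2\pi)^{-n/2}\int|\phi|^2$. Put
\[
W=i\bar\Om,\quad
k_W(u)=\frac{e^{-\frac12u\cdot W^{-1}u}}{(\det2\pi W)^{1/2}},\quad
\tilde\phi(\xi)=(2\pi)^{-n/2}\!\int\phi(x)e^{ix\cdot\xi}dx .
\]
The Segal--Bargmann and Fourier operators are defined by half-form pairings.
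In any such coordinates they are
\begin{align}
\hat B_{\Om L}\hat\phi&=e^{\frac i2x\cdot y}\int\phi(x-u)\,e^{-iu\cdot y}\,
k_W(u)\,du\otimes\sqrt{d^nw},\label{B}\\
\hat F_{L'L}\hat\phi&=i^{n/2}\,\tilde\phi(y)\,e^{-\frac i2x\cdot y}
\otimes\sqrt{d^ny}.\notag
\end{align}
These are the formulas of \cite[\S3.3]{KW}, with the square completed in the
first. The operator $\hat B_{\Om L'}$ is \eqref{B} written in the coordinates
$(y,-x)$. There $W$ is replaced by $W^{-1}$ and $w$ by $w^*=y-iW^{-1}x$. We
fix the square root by
$i^{n/2}\sqrt{d^nw^*}=(\det W)^{-1/2}\sqrt{d^nw}$. Then
$\sqrt{d^nw}\to\sqrt{d^nx}$ as $J\to L$, which means $W\to0$, and
$\sqrt{d^nw^*}\to\sqrt{d^ny}$ as $J\to L'$, which means $W^{-1}\to0$. The
following statement recovers \cite[Propositions~3.9 and~3.11]{KW}.

\begin{prop}\label{limits}
1. The operator $\hat B_{JL}$ is unitary, and
$\hat U_{J'J}\hat B_{JL}=\hat B_{J'L}$,
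$\hat B_{JL}=\hat B_{JL'}\hat F_{L'L}$.\\
2. Let $\hat\psi=\hat B_{JL}\hat\phi$. If $\hat\psi$ is integrable on $V$,
then $\hat U_{J'J}\hat\psi\to\hat\phi$ pointwise as $J'\to L$. If
$\phi\in L^1(\RE^n)$, then $\hat U_{J'J}\hat\psi\to\hat F_{L'L}\hat\phi$
pointwise as $J'\to L'$.\\
3. Let $J_t$ be a geodesic with $J_0=J$ that tends to $L$ as $t\to-\infty$ and
to $L'$ as $t\to+\infty$. Then for every $\hat\psi\in\hat\HH_J$, almost
everywhere on $V$,
\[
\lim_{t\to-\infty}\hat U_{J_tJ}\hat\psi=\hat B_{JL}^{-1}\hat\psi,\qquad
\lim_{t\to+\infty}\hat U_{J_tJ}\hat\psi=\hat F_{L'L}\hat B_{JL}^{-1}\hat\psi .
\]
\end{prop}

\begin{proof}
1. Parseval's formula turns \eqref{B} into
\begin{equation}\label{B2}
\hat B_{\Om L}\hat\phi=\frac{e^{\frac i2x\cdot y}}{(2\pi)^{n/2}}
\int\tilde\phi(\xi)\,e^{-ix\cdot\xi-\frac12(y-\xi)\cdot W(y-\xi)}\,d\xi
\otimes\sqrt{d^nw}.
\end{equation}
The right side is $(2\pi)^{-n/4}E_\Om\tilde\phi\otimes\sqrt{d^nz}$. So
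Propositions~\ref{factor} and~\ref{flat} give unitarity and the first
identity. The substitution $\xi=y-u$ turns \eqref{B2} into
\[
e^{-\frac i2x\cdot y}\int\tilde\phi(y-u)\,e^{iu\cdot x}\,k_{W^{-1}}(u)\,du
\otimes i^{n/2}\sqrt{d^nw^*},
\]
which is $\hat B_{\Om L'}\hat F_{L'L}\hat\phi$.

2. By part~1, $\hat U_{J'J}\hat\psi=\hat B_{J'L}\hat\phi$. If
$\tilde\phi\in L^1$, dominated convergence in \eqref{B2} shows that this tends
pointwise to $\hat\phi$ as $J'\to L$. If
$\hat\psi=\psi\otimes\sqrt{d^nz}$ with $\psi\in L^1(V)$, then $\tilde\phi$ is
indeed in $L^1$: it is a multiple of
$E_\Om^*\psi=\int_V\psi(v)\,b^\Om_v\,\varepsilon_\om(v)$, and
$\|b^\Om_v\|_{L^1}=\|g_\Om\|_{L^1}$ for all $v$. For the second limit, apply
the same argument to $\hat B_{J'L'}\hat F_{L'L}\hat\phi$, noting that the
Fourier transform of $\tilde\phi$ is $\phi(-x)$.

3. Use the coordinates of Lemma~\ref{geo}. The ends of the geodesic are real
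only if $\Lambda>0$, and they are then $\{x=0\}$ and $\{y=0\}$. By part~1 it
suffices to show that, for $\phi\in L^2$ and $W=e^{2\Lambda t}$, the integral
in \eqref{B} tends to $\phi(x)$ as $t\to-\infty$, for almost every $x$ and all
$y$. The other limit is the same statement for $L'$.

Let $M_j$ be the Hardy--Littlewood maximal operator in the variable $x^j$. It
is bounded on $L^2$, and it dominates convolution in $x^j$ with any even
probability density that decreases on $[0,\infty)$
\cite[Chapter~I, \S1 and Chapter~III, \S2]{St}. Since $k_W$ is a product of
such densities, the integral is bounded by $M\phi(x)=M_1\cdots M_n|\phi|(x)$,
uniformly in $t$ and $y$. The limit holds everywhere for a continuous function
$h$ of compact support. Hence the upper limit of the error for $\phi$ is at
most $M(\phi-h)(x)+|\phi-h|(x)$. Let $h\to\phi$ in $L^2$. This bound then
tends to $0$ in $L^2$, and so almost everywhere along a subsequence.
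\end{proof}

\begin{thebibliography}{99}

\bibitem{ASZ} J. E. Avron, R. Seiler and P. G. Zograf, Viscosity of quantum
Hall fluids, {\it Phys. Rev. Lett.} 75 (1995) 697--700.

\bibitem{ADPW} S. Axelrod, S. Della Pietra and E. Witten, Geometric
quantization of Chern--Simons gauge theory, {\it J. Diff. Geom.} 33 (1991)
787--902.

\bibitem{Da} I. Daubechies, Coherent states and projective representation of
the linear canonical transformations, {\it J. Math. Phys.} 21 (1980)
1377--1389.

\bibitem{Fa} F. Faure, Prequantum chaos: resonances of the prequantum cat map,
arXiv:nlin/0606063.

\bibitem{Fo} G. B. Folland, {\it Harmonic Analysis in Phase Space}, Princeton
Univ. Press (Princeton, 1989).

\bibitem{Io} L. Ioos, Geometric quantization of symplectic maps and Witten's
asymptotic conjecture, arXiv:1810.03589.

\bibitem{KW} W. D. Kirwin and S. Wu, Geometric quantization, parallel
transport and the Fourier transform, {\it Comm. Math. Phys.} 266 (2006)
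577--594; arXiv:math/0409555.

\bibitem{Le} P. L\'evay, Berry phases for Landau Hamiltonians on deformed
tori, {\it J. Math. Phys.} 36 (1995) 2792--2802.

\bibitem{RAMS} E. M. Rabei, Arvind, N. Mukunda and R. Simon, Bargmann
invariants and geometric phases: a generalized connection, {\it Phys. Rev. A}
60 (1999) 3397--3409.

\bibitem{Si} C. L. Siegel, Symplectic geometry, {\it Amer. J. Math.} 65 (1943)
1--86.

\bibitem{St} E. M. Stein, {\it Singular Integrals and Differentiability
Properties of Functions}, Princeton Univ. Press (Princeton, 1970).

\bibitem{W1} N. M. J. Woodhouse, Geometric quantization and the Bogoliubov
transformation, {\it Proc. Royal Soc. London A} 378 (1981) 119--139.

\bibitem{W2} N. M. J. Woodhouse, {\it Geometric Quantization} (2nd ed.),
Oxford Univ. Press (New York, 1992).

\bibitem{Wu1} S. Wu, Projective flatness in the quantisation of bosons and
fermions, arXiv:1008.5333.

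\bibitem{Wu2} S. Wu, Quantisation of a family of phase spaces,
arXiv:2011.05838.

\end{thebibliography}
\end{document}
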